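\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pl}{\mathbf{P}^1}
\newcommand{\pp}{\mathbf{P}^2}
\newcommand{\dpp}{\check{\mathbf{P}}^{2}}
\newcommand{\hd}{\check{h}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\ppmod}[2]{{\overline M}_{0,#1}(\pp,#2)}
\newcommand{\calO}{{\mathcal O}}
\DeclareMathOperator{\cod}{codim}

\begin{document}

\title[Contact Formulas via the Universal Curve]
{Contact Formulas for Rational Plane Curves \\ via the Universal Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colley, Ernstr\"om and Kennedy gave a recursion for thirteen second-order
characteristic numbers of rational plane curves. From it they obtained the
number of rational curves of degree $d$ through $3d-3$ general points which
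have a triple contact with a given curve. We give a short proof without stable
lifts. One local calculation turns each condition into an explicit class on the
stack of unmarked stable maps, and Kontsevich's relation then yields the
recursion. The proof confirms their contact formula, and their recursion for
twelve of the numbers. For the thirteenth their recursion omits a term, and we
give the correct formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A \emph{triple contact} of two plane curves is a point, smooth on both, at which
they meet with multiplicity exactly $3$. Given a curve $C$ and $3d-3$ general
points, how many rational curves of degree $d$ contain the points and have a
triple contact with $C$? Colley, Ernstr\"om and Kennedy \cite{CEK} expressed the
answer as a linear combination of the degree, the class and the number of cusps
of $C$. The coefficients belong to a set of thirteen \emph{second-order
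characteristic numbers}, for which they gave a recursion in $d$. Their proof
constructs a stack of stable lifts, describes three of its degenerations by
semistable reduction, sorts its boundary divisors, and builds a potential for
chains of multiple covers.

In this paper we determine all thirteen numbers in every degree
(Theorem~\ref{recursion}) and prove the contact formula (Theorem~\ref{contact})
with none of these steps. We never need to know the limit of the lifted curves
at a node or a cusp. It suffices to know that if the tangent lines there approach
a line transverse to the singularity, then the curvature tends to infinity.

One part of the statement in \cite{CEK} has to be corrected. The recursion given
there is right for twelve of the numbers, including all those in the contact
formula. It fails for the number defined by two conditions of the form ``a flex
tangent passes through a given point.'' For cubics this number is $225$, and not
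$63$. We prove their recursion for the twelve, give a different formula for the
thirteenth, and identify the missing term.

In {\S}\ref{semple} we recall the variety of second-order data and define the
numbers. The local calculation is in {\S}\ref{lift}. We use it in
{\S}\ref{products} to write each number as a product of explicit classes on
$\ppmod{0}{d}$, and in {\S}\ref{boundary} we restrict these classes to the
boundary. The recursion follows in {\S}\ref{recform}, and the contact formula in
{\S}\ref{contactform}. We use no result proved in \cite{CEK}. References to that
paper follow the numbering of the arXiv version.

The closest work after \cite{CEK} is that of Kock \cite{Kock}. He imposes a
single triple contact, together with point and tangency conditions, by enlarging
the descendant potentials of \cite{GKP} and applying topological recursion.
Writing such conditions in terms of the hyperplane class, the dualizing sheaf and
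the nodes is an idea found in \cite{DH}, \cite{Pand}, \cite{GKP} and \cite{Kock},
and the same kind of correction to a product of contact classes occurs in
\cite{Gathmann}. Differentiating by means of the dualizing sheaf, and then
subtracting the nodes, is also a known device; see \cite{GR} and \cite{PS}. What
we add is the comparison with second-order data in Lemma~\ref{local} and
Proposition~\ref{product}. It treats all thirteen numbers at once, including
those with two second-order conditions, and it makes potentials and diagonal
classes unnecessary. We make no claim about numbers with fewer than $3d-3$ point
conditions.

\section{Second-order data and characteristic numbers}
\label{semple}

We work over $\mathbf{C}$, and use Chow groups with rational coefficients (see
\cite{Vistoli} for stacks). Let $S_1\subset\pp\times\dpp$ be the variety of
flags, and let $S_2\to S_1$ be Semple's $\pl$-bundle of second-order data. The
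following facts about it can be found in \cite{CKtrip} and \cite{CKsimult}.

Given affine coordinates $x,y$ on the plane, a flag whose line has finite slope
$s$ has coordinates $(x,y,s)$, and the fiber of $S_2$ over it has homogeneous
coordinates $[dx:ds]$. A smooth point of a curve $y=y(x)$ \emph{lifts} to the
point with $s=y'$ and $[dx:ds]=[1:y'']$. The lift $C_2$ of a reduced curve $C$ is
the closure of the set of lifts of its smooth points. The equations $dx=0$ and
$ds=0$ define disjoint sections $I$ and $Z$ of $S_2\to S_1$. The group
$G=\operatorname{Aut}\pp$ has three orbits on $S_2$, namely $I$, $Z$ and the
complement of their union.

Let $h,\hd$ be the hyperplane classes of $\pp,\dpp$, and let $i,z$ be the classes
of $I,Z$. Then
$$
h^3=\hd^3=0,\qquad h\hd=h^2+\hd^2,\qquad z=i-3h+3\hd,\qquad iz=0.
$$
The ring $A^*(S_1)$ is free over $A^*(\pp)$ on $1,\hd$, and $A^*(S_2)$ is free
over $A^*(S_1)$ on $1,z$. So we have bases
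\begin{equation}\label{bases}
h^2,\ \hd^2,\ hz,\ \hd z\ \text{ of }A^2(S_2),\qquad
h^2\hd,\ h^2z,\ \hd^2z\ \text{ of }A^3(S_2).
\end{equation}

For $d\ge1$ let $M=\ppmod{0}{d}$. This stack is smooth, proper and irreducible of
dimension $3d-1$, and the maps whose source has $k$ nodes have codimension $k$ in
it \cite{FP}. Let $U\subset M$ be the dense open set of normalizations of
irreducible nodal curves. The lift of such a curve is a smooth rational curve in
$S_2$. The \emph{join} $J_n\subset M\times(S_2)^n$ is the closure of the set of
$(\mu,q_1,\dots,q_n)$ with $\mu\in U$ and all $q_k$ on the lift of $\mu$. With
$e_k$ the projection to the $k$th copy of $S_2$, the \emph{characteristic
numbers} are
$$
\langle\gamma_1,\dots,\gamma_n\rangle_d=\int_{J_n}e_1^*\gamma_1\cdots e_n^*\gamma_n .
$$
By the projection formula, every proper birational model of $J_n\to(S_2)^n$ gives
the same numbers. They are therefore both the characteristic numbers and the
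Gromov-Witten invariants of \cite{CEK}.

The \emph{weight} of a list $w=(\gamma_1,\dots,\gamma_n)$ of homogeneous classes
is $|w|=\sum(\cod\gamma_k-1)$. We write $[w]_d$ for the characteristic number
obtained by appending $3d-1-|w|$ copies of the point condition $h^2$ to $w$. Up
to order there are thirteen lists of weight $2$ with entries from (\ref{bases}),
three of length one and ten of length two. These give the numbers to be computed.

\section{Lifting the universal curve}
\label{lift}

Let $\pi\colon X=\ppmod{1}{d}\to M$ be the universal curve, and $f\colon X\to\pp$
the universal map. Let $\omega$ be the class of the relative dualizing sheaf
$\omega_\pi$, and let $\Sigma\subset X$ be the locus of nodes, which is smooth of
codimension $2$. A local generator $D$ of $\omega_\pi^{-1}$ acts on functions as
a derivation. At a smooth point with fiber coordinate $u$ we take $D=\partial_u$.
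At a node, where $X$ has an analytic equation $uv=t$ with $t$ a function on $M$,
we take $D=u\partial_u-v\partial_v$. Write $f=(x,y)$ locally, and let
$R\subset X$ be the locus $Dx=Dy=0$. It consists of the nodes, the ramification
points and the contracted components.

The incidence $f(p)\in\ell$ is a divisor on $X\times\dpp$ with local equation
$$
g=y-sx-r,
$$
where $s,r$ are coordinates on $\dpp$ and $Ds=Dr=0$. For $p\notin R$, the
equations $g=Dg=0$ say that $\ell$ is the tangent line at $p$. They force
$Dx\ne0$, and the chain rule gives $d^2y/dx^2=D^2g/(Dx)^2$. Thus the lift is a
morphism $X\setminus R\to S_2$, with
\begin{equation}\label{curvature}
[dx:ds]=[(Dx)^2:D^2g].
\end{equation}
Let $\Xt\subset X\times S_2$ be the closure of its graph, and let
$\rho\colon\Xt\to X\times\dpp$ be the projection. Define two subschemes of
$X\times\dpp$ by
$$
Y=\{g=Dg=D^2g=0\},\qquad N=(\Sigma\times\dpp)\cap\{g=0\}.
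$$
By (\ref{curvature}), away from $R$ the map $\rho$ identifies the scheme
$\Xt\cap Z$ with $Y$.

Call a stable map \emph{mild} if it contracts no component, its differential has
at most simple zeros, and neither branch at any node is ramified. Let
$M^\circ\supset U$ be the largest open set of mild maps, and put
$X^\circ=\pi^{-1}(M^\circ)$.

\begin{lem}\label{mild}
The complement of $M^\circ$ has codimension at least $3$ in $M$, and
$R\cap X^\circ$ has codimension at least $2$ in $X^\circ$.
\end{lem}

\begin{proof}
A contracted component requires three nodes. A component of degree $e>0$ is given
by three binary forms of degree $e$. Ramification of index at least $m$ at a given
point is possible only if $m\le e$, and it means that the $3\times m$ matrix of
their Taylor coefficients has rank one. This is $2(m-1)$ conditions. By the
homogeneity of $\pp$ they are independent of the conditions for gluing the
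components. So a multiple zero of the differential occurs in codimension at least
$4-1$, and a ramified branch at a node in codimension at least $1+2$. Finally,
$R$ has finite fibers over $M^\circ$ and empty fibers over $U$.
\end{proof}

\begin{lem}\label{local}
Let $p\in R\cap X^\circ$, and let $\ell$ be a line through $f(p)$ which is tangent
to no branch of the map at $p$. (At most two lines are excluded.) Then
\begin{enumerate}
\item the schemes $Y$ and $N$ coincide near $(p,\ell)$;
\item every point of $\Xt$ over $(p,\ell)$ lies on $I$, and hence not on $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\ell$ to be the $x$-axis. If $p$ is not a node, then $y$ vanishes to order
exactly two at $p$ on its fiber. So $D^2g$ is a unit, and both schemes are empty
near $(p,\ell)$. If $p$ is a node, expand
$g=g_0+\sum_{k\ge1}(a_ku^k+b_kv^k)$, where the coefficients are functions on
$M\times\dpp$. By hypothesis $a_1$ and $b_1$ are units, and
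$$
Dg=(a_1+\cdots)u-(b_1+\cdots)v,\qquad D^2g=(a_1+\cdots)u+(b_1+\cdots)v,
$$
with omitted terms in $(u,v)$. Hence $(Dg,D^2g)=(u,v)$, the ideal of $\Sigma$.
This proves (1).

In both cases $Dx$ belongs to the ideal $(Dg,D^2g)$. Since $Dg$ vanishes on $\Xt$,
we have there $Dx=\epsilon\,D^2g$ with $\epsilon$ holomorphic, and
(\ref{curvature}) becomes $[dx:ds]=[\epsilon\,Dx:1]$. By continuity this remains
true over $p$, where $Dx=0$.
\end{proof}

\begin{cor}\label{fibers}
The fibers of $\Xt\to M$ over $M^\circ$ have dimension at most $1$.
\end{cor}

\begin{proof}
The map $\Xt\to X$ is an isomorphism away from $R$, and $R$ has finite fibers over
$M^\circ$. The fiber of $\Xt$ over $p\in R\cap X^\circ$ is a closed subset of the
fiber of $S_2$ over $f(p)$, which is an irreducible surface. It is a proper subset
by Lemma~\ref{local}(2).
\end{proof}

\begin{prop}\label{classes}
Put $L=h+\hd$. In $A^*(X^\circ\times\dpp)$ we have
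$$
\rho_*1=L(L+\omega),\qquad \rho_*z=L(L+\omega)(L+2\omega)-L\,[\Sigma].
$$
\end{prop}

\begin{proof}
The function $g$ is a local expression for a section of a line bundle of class
$L$. On its zero scheme $Dg$ is a section of a bundle of class $L+\omega$. Where
both vanish, $D^2g$ is a section of a bundle of class $L+2\omega$. The scheme
$g=Dg=0$ agrees with $\Xt$ away from $R$, and its part over $R$ has dimension at
most $\dim X-1$. This gives the first formula.

The second formula concerns cycles of dimension $\dim X-1$. The pairs $(p,\ell)$
with $p\in R$ and $\ell$ tangent to a branch at $p$ form a set of dimension at
most $\dim X-2$, so we may discard its closure. By Lemma~\ref{local}, what remains
of $Y$ is the disjoint union of $\Xt\cap Z$ and $N$. If $d\ge2$, both have
codimension $3$, and so $L(L+\omega)(L+2\omega)=[Y]=\rho_*z+L[\Sigma]$. If $d=1$,
then $\Xt=X=S_1$, $\Sigma$ is empty, $\omega=\hd-2h$ and $i=0$. Hence
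$z=L+2\omega$ on $\Xt$, and the second formula follows from the first.
\end{proof}

\section{Characteristic numbers as products}
\label{products}

For $\gamma\in A^k(S_2)$ let $\theta(\gamma)\in A^{k-1}(M)$ be the result of
pulling $\gamma$ back to $\Xt$ and pushing it forward to $M$. Since $\Xt\to J_1$
is birational, we may equally use $J_1$. Put
$$
K_{ab}=\pi_*(h^a\omega^b),\qquad \delta_a=\pi_*(h^a[\Sigma]),\qquad H=K_{20}.
$$
Let $\alpha\mapsto\overline\alpha$ be the $A^*(\pp)$-linear map
$A^*(S_1)\to A^*(X)$ which sends $1$ to $1$ and $\hd$ to $2h+\omega$. It sends
$\hd^2=h\hd-h^2$ to $h(h+\omega)$.

\begin{prop}\label{theta}
For $\alpha\in A^*(S_1)$ we have $\theta(\alpha)=\pi_*\overline\alpha$. In
particular $\theta(1)=0$, $\theta(h)=d$ and $\theta(\hd)=2d-2$. On the classes
(\ref{bases}), $\theta$ takes the values in Table~\ref{thetatable}.
\end{prop}

\begin{proof}
These classes have codimension at most $2$ in $M$, so by Lemma~\ref{mild} they can
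be computed on $M^\circ$. Multiply the formulas of Proposition~\ref{classes} by a
monomial in $h$ and $\hd$, take the coefficient of $\hd^2$, and apply $\pi_*$. The
coefficients of $\hd^2,\hd,1$ in $\rho_*1$ are $1$, $2h+\omega$, $h(h+\omega)$.
In $\rho_*z$ they are
$$
3h+3\omega,\qquad 3h^2+6h\omega+2\omega^2-[\Sigma],\qquad
3h^2\omega+2h\omega^2-h[\Sigma]. \qedhere
$$
\end{proof}

\begin{table}[ht]
\begin{center}
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
$\gamma$ & $\theta(\gamma)$ & $\tau(\gamma)$ \\ \hline
$h^2$ & $K_{20}$ & $0$ \\
$\hd^2$ & $K_{20}+K_{11}$ & $2h'$ \\
$hz$ & $3K_{20}+3K_{11}$ & $6h'$ \\
$\hd z$ & $3K_{20}+6K_{11}+2K_{02}-\delta_0$ & $3\hd'+3\hd''$ \\ \hline
$h^2\hd$ & $K_{21}$ & $2(h')^2$ \\
$h^2z$ & $3K_{21}$ & $6(h')^2$ \\
$\hd^2z$ & $3K_{21}+2K_{12}-\delta_1$ & $3(\hd')^2+3(\hd'')^2$
\end{tabular}}
\end{center}
\medskip
\caption{The classes $\theta(\gamma)$, and the node terms $\tau(\gamma)$ used in
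{\S}\ref{boundary}.}
\label{thetatable}
\end{table}

The Grothendieck-Riemann-Roch theorem gives
$K_{02}+\delta_0=12\,c_1(R\pi_*\calO_X)$, which vanishes in genus zero (compare
\cite[{\S}2.1]{Pand}). Hence
\begin{equation}\label{flex}
\theta(\hd z)=6\,\theta(\hd^2)-3H-3\delta_0 .
\end{equation}

\begin{prop}\label{product}
If at least $3d-3$ of the classes $\gamma_k$ equal $h^2$, then
$$
\langle\gamma_1,\dots,\gamma_n\rangle_d=\int_M\theta(\gamma_1)\cdots\theta(\gamma_n).
$$
\end{prop}

\begin{proof}
Let $\Gamma_k\subset M\times(S_2)^n$ be the preimage of $J_1\subset M\times S_2$
under the $k$th projection. By the projection formula, the right side is the
integral of $\prod e_k^*\gamma_k$ over $[\Gamma_1]\cdots[\Gamma_n]$. This product
is represented by a cycle of dimension $\dim M+n$ supported on
$\bigcap\Gamma_k$. Over $U$ the intersection is transverse and equals $J_n$,
because $J_1$ is smooth over $U$. Over $M^\circ\setminus U$ it has dimension less
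than $\dim M+n$, by Corollary~\ref{fibers}. So the cycle is $[J_n]$ plus a cycle
lying over $M\setminus M^\circ$. That locus has dimension at most $3d-4$, so none
of its curves contains $3d-3$ general points. Hence the second cycle contributes
nothing.
\end{proof}

Write $\theta(w)$ for the product of the classes $\theta(\gamma)$ over the entries
$\gamma$ of a list $w$. The proposition shows that
\begin{equation}\label{bracket}
[w]_d=\int_M H^{3d-1-|w|}\,\theta(w)\qquad\text{if } |w|\le2.
\end{equation}
In particular, an entry $h$ or $\hd$ can be removed from $w$ at the cost of a
factor $d$ or $2d-2$.

\section{Boundary divisors}
\label{boundary}

Let $d=d'+d''$ be an ordered partition into positive parts. We mark objects
belonging to these two degrees by primes, and we use primes also for the two
factors of $S_1\times S_1$. Gluing defines a morphism
$$
j\colon B=X'\times_{\pp}X''\longrightarrow M .
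$$
The class of $B$ in $X'\times X''$ is $\Delta=(h')^2+h'h''+(h'')^2$, and
$h'=h''=h$ on $B$. The cotangent lines to the two branches at the gluing point
have classes $\omega'$ and $\omega''$. Summing over ordered partitions, we have
$\sum j_*[B]=2\delta_0$.

Define $\tau(\gamma)\in A^*(S_1\times S_1)$ by Table~\ref{thetatable}. Applying
the bar to each factor, we get a class $\overline{\tau(\gamma)}$ on
$X'\times X''$, and hence on $B$.

\begin{prop}\label{restrict}
For each class $\gamma$ in (\ref{bases}),
$$
j^*\theta(\gamma)=\theta'(\gamma)+\theta''(\gamma)+\overline{\tau(\gamma)}.
$$
\end{prop}

\begin{proof}
Clearly $j^*H=H'+H''$. The other rows of the table follow by substitution from the
standard formulas (compare \cite{AC}, \cite{Pand})
\begin{align*}
j^*K_{ab}&=K'_{ab}+K''_{ab}+h^a\bigl((\omega')^{b-1}+(\omega'')^{b-1}\bigr)
\qquad(b\ge1),\\
j^*\delta_a&=\delta'_a+\delta''_a-h^a(\omega'+\omega'').
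\end{align*}
We recall their proofs. The universal curve over $B$ has two sides. The first is
pulled back from the family $\ppmod{2}{d'}\to X'$, with its section $\sigma$. This
family maps birationally onto $X'\times_{M'}X'$. On it $\omega$ restricts to
$\eta+\sigma$, where $\eta$ is the pullback of $\omega'$ from the second factor.
Since $(\eta+\sigma)\sigma=0$, we have $(\eta+\sigma)^b=\eta^b+\sigma\eta^{b-1}$.
Multiplying by $h^a$ and pushing forward gives $K'_{ab}+h^a(\omega')^{b-1}$. The
second side is similar.

For $\delta_a$, the nodes on the two sides contribute $\delta'_a+\delta''_a$. The
gluing node is present over all of $B$. By the excess intersection formula it
contributes $h^a$ times the class of the normal bundle of $j$, and that class is
$-\omega'-\omega''$.
\end{proof}

Next we state Kontsevich's relation \cite{KM} as an identity of classes on $M$.

\begin{prop}\label{kontsevich}
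In $A^3(M)$ we have
$$
H^3=\sum_{d'+d''=d}j_*\bigl(d'd''H'H''-(d')^2(H'')^2\bigr).
$$
\end{prop}

\begin{proof}
On $\ppmod{4}{d}$, the sum of the boundary divisors separating the markings $1,2$
from $3,4$ is linearly equivalent to the sum of those separating $1,3$ from $2,4$
\cite{FP}. Put the classes $h,h,h^2,h^2$ at the four markings, and push forward to
$M$. On a side of positive degree, a marking carrying $h$ contributes the degree
of that side, and a marking carrying $h^2$ contributes its class $H'$ or $H''$.
These terms give $\sum j_*\bigl((d')^2(H'')^2\bigr)$ for the first sum and
$\sum j_*(d'd''H'H'')$ for the second. On a side of degree zero the classes at the
two markings are multiplied. Their product vanishes unless the markings are $1$
and $2$, and that case adds $H^3$ to the first sum.
\end{proof}

\section{The recursion}
\label{recform}

In degree $1$ we have $M=\dpp$, $\Xt=S_1$ and $z=3\hd-3h$ on $\Xt$. Thus $H$ is
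the class of a line, and
$$
\theta(\hd^2)=\theta(hz)=0,\qquad\theta(\hd z)=-3H,
$$
$$
[h^2\hd]_1=1,\qquad [h^2z]_1=3,\qquad [\hd^2z]_1=-3.
$$
By (\ref{bracket}), this gives all thirteen initial values. For a partition
$d=d'+d''$ and $k=0,1,2$, put
$$
b_k=d'd''\binom{3d-6}{3d'-2-k}-(d')^2\binom{3d-6}{3d'-1-k}.
$$
We abbreviate $n_d=[h^2]_d$ and $t_d=[\hd^2]_d$.

\begin{thm}\label{recursion}
The thirteen characteristic numbers are determined in every degree $d\ge2$ by
their values in degree $1$ and the following formulas.

\textup{(1)} If $w$ is one of the twelve lists other than $(\hd z,\hd z)$, then
\begin{equation}\label{twelve}
[w]_d=\sum_{d'+d''=d}\ \sum_{w',w'',v}\ \sum_{\alpha\times\beta}
b_{|w',\alpha|}\,[w',\alpha]_{d'}\,[w'',\beta]_{d''}.
\end{equation}
The second sum runs over the ways to distribute the entries of $w$ among three
lists $w',w'',v$. The third runs over the homogeneous terms $\alpha\times\beta$ of
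$\Delta\prod_{\gamma\in v}\tau(\gamma)\in A^*(S_1)\otimes A^*(S_1)$ in which
$\alpha$ and $\beta$ have positive codimension.

\textup{(2)} The remaining number is
\begin{equation}\label{thirteenth}
[\hd z,\hd z]_d=6[\hd^2,\hd z]_d-3[h^2,\hd z]_d-3\sum_{d'+d''=d}A_{d',d''}\,n_{d''},
\end{equation}
where
$$
A_{d',d''}=\binom{3d-3}{3d'-2}d''\bigl(d'[\hd z]_{d'}+3n_{d'}+3t_{d'}\bigr)
+6(d'-1)\binom{3d-3}{3d'-1}n_{d'}.
$$
\end{thm}

\begin{proof}
Multiply the relation of Proposition~\ref{kontsevich} by $H^{3d-6}\theta(w)$ and
integrate. By (\ref{bracket}) and Proposition~\ref{restrict}, $[w]_d$ is the sum
over partitions of
\begin{multline*}
\int_{X'\times X''}\Delta\,\bigl(d'd''H'H''-(d')^2(H'')^2\bigr)(H'+H'')^{3d-6}\\
\cdot\prod_{\gamma\in w}
\bigl(\theta'(\gamma)+\theta''(\gamma)+\overline{\tau(\gamma)}\bigr).
\end{multline*}
Expanding the last product gives the sum over $w',w'',v$. Since
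$w\ne(\hd z,\hd z)$, at most one of the classes $\tau(\gamma)$ involves $\hd'$ or
$\hd''$. The bar is linear over $h'$ and $h''$, and therefore
\begin{equation}\label{barmult}
\Delta\prod_{\gamma\in v}\overline{\tau(\gamma)}
=\overline{\Delta\prod_{\gamma\in v}\tau(\gamma)}
=\sum\overline\alpha\times\overline\beta .
\end{equation}
Pushing forward to $M'\times M''$ replaces $\overline\alpha\times\overline\beta$
by $\theta'(\alpha)\theta''(\beta)$, which vanishes if $\alpha$ or $\beta$ has
codimension zero. In every other term the weights $k=|w',\alpha|$ and
$|w'',\beta|$ are nonnegative and have sum $2$, so (\ref{bracket}) applies on both
sides. The power of $H'$ needed for a nonzero integral is $3d'-1-k$, and its
coefficient is $b_k$. This proves (\ref{twelve}). As $\alpha$ and $\beta$ do not
involve $z$, each bracket on the right is a known linear combination of the same
twelve numbers in lower degree.

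For (2), multiply (\ref{flex}) by $H^{3d-3}\theta(\hd z)$ and integrate. We have
$2\delta_0=\sum j_*[B]$, and the two sides of $B$ play symmetric roles. So
Proposition~\ref{restrict} gives
$$
\int_M\delta_0H^{3d-3}\theta(\hd z)=\sum_{d'+d''=d}\int_{X'\times X''}
\Delta\,(H'+H'')^{3d-3}\Bigl(\theta'(\hd z)+3\overline{\hd'}\Bigr).
$$
Integrate as before, using $h\hd=h^2+\hd^2$. The term $h'h''$ of $\Delta$ gives
the first summand of $A_{d',d''}\,n_{d''}$, the term $(h'')^2$ gives the second,
and $(h')^2$ gives zero.
\end{proof}

For example, the numbers $p_d=[h^2\hd]_d$ and $q_d=[\hd^2z]_d$, which enter the
contact formula, satisfy
\begin{align*}
p_d=\sum_{d'+d''=d}\Bigl(&b_2\,d'd''p_{d'}n_{d''}+2b_1\,n_{d'}n_{d''}
   +b_0\,d'd''n_{d'}p_{d''}\Bigr),\\
q_d=\sum_{d'+d''=d}\Bigl(&b_2\,d''(d'q_{d'}+3p_{d'})n_{d''}
   +3b_1(t_{d'}n_{d''}+n_{d'}t_{d''})\\
   &+b_0\,d'n_{d'}(d''q_{d''}+3p_{d''})\Bigr).
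\end{align*}
Table~\ref{values} lists eight of the thirteen numbers for $d\le6$. The other five
follow from $\theta(hz)=3\theta(\hd^2)$ and $\theta(h^2z)=3\theta(h^2\hd)$.

\begin{table}[ht]
\begin{center}
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||cccccc}
$w$ & $d=1$ & 2 & 3 & 4 & 5 & 6 \\ \hline\hline
$h^2\hd$ & 1 & 1 & 10 & 428 & 51040 & 13300176 \\
$\hd^2z$ & $-3$ & 0 & 21 & 1452 & 216180 & 64150200 \\ \hline
$h^2,h^2$ & 1 & 1 & 12 & 620 & 87304 & 26312976 \\
$h^2,\hd^2$ & 0 & 2 & 36 & 2184 & 335792 & 106976160 \\
$h^2,\hd z$ & $-3$ & 0 & 54 & 4872 & 894528 & 315755712 \\
$\hd^2,\hd^2$ & 0 & 4 & 100 & 7200 & 1222192 & 415085088 \\
$\hd^2,\hd z$ & 0 & 0 & 150 & 15912 & 3223944 & 1214002800 \\ \hline
$\hd z,\hd z$ & 9 & 0 & 225 & 34848 & 8413956 & 3514414824
\end{tabular}}
\end{center}
\medskip
\caption{The numbers $[w]_d$. The first seven rows are those of
\cite[Table 1]{CEK}. The last is computed from them by (\ref{thirteenth}).}
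\label{values}
\end{table}

Formula (\ref{twelve}) is equation (7.2) of \cite{CEK}, written out coefficient by
coefficient. Indeed, the chain which those authors insert at a node consists of a
double cover of a lifted pencil and two triple covers of fibers of $S_2\to S_1$.
Integrating $\gamma$ along such chains gives $\tau(\gamma)$. Thus, with the
divisor variables set to zero, their matrix $18\,\mathcal{T}_{s^*t^*}$ is the
K\"unneth matrix of $\Delta\exp\bigl(\sum y_k\tau(Y_k)\bigr)$.

They use the equation for $w=(\hd z,\hd z)$ as well, and obtain $63$, $22860$,
$6556140$ and $2948122440$ for $d=3,\dots,6$. For this list our proof of
(\ref{twelve}) breaks down at one step, namely (\ref{barmult}), because
$$
\Bigl(\overline{\hd}\Bigr)^2-\overline{\hd^2}=\omega^2+3h\omega+3h^2 .
$$
This is the Euler class of $\omega_\pi\otimes f^*T_{\pp}$, whose section $Df$
vanishes on $R$. So the missing terms come from maps in which one side is attached
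at a cusp or a node of the other. Such maps have codimension $3$ in $M$, and
\cite[Proposition 5.2]{CEK} discards all divisors lying over loci of codimension
greater than one. For $d=3$ the missing terms add up to $162=225-63$.

The value $225$ can be checked without (\ref{thirteenth}). In degree $3$ the
tangency divisor is $\theta(\hd^2)=\frac23(H+\delta_0)$ by \cite[{\S}2.3]{Pand},
and so (\ref{flex}) becomes $\theta(\hd z)=\frac32\theta(\hd^2)$. Classically there
are $100$ rational cubics through six points and tangent to two lines. Hence
$[\hd z,\hd z]_3=\frac94\cdot100$.

\section{Contact formulas}
\label{contactform}

It remains to show that the appropriate characteristic numbers count curves. As in
\cite{CEK}, we apply Kleiman's theorem \cite{Kleiman} orbit by orbit. The theorem
says that if two varieties map to a homogeneous space, then the fiber product of
one with a general translate of the other is empty or has the expected dimension,
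and that the maps are transverse if both varieties are smooth. The argument is no
longer for an arbitrary family than for rational curves.

Consider a family of plane curves over a complete variety $T$ of dimension
$m_1+m_2+2m_3$, whose general member is reduced and contains no line. Put
$n=m_1+m_2+m_3$. Define the join $J\subset T\times(S_2)^n$ as before, as the
closure of the set of $n$-tuples on the lifts of general members. Choose $m_1$
points, $m_2$ reduced curves, and $m_3$ reduced curves containing no line, and
move each of them by a general element of $G$. Let $W_1,\dots,W_n\subset S_2$ be
the preimages of the points, the preimages of the curves of tangent flags of the
$m_2$ curves, and the lifts of the $m_3$ curves.

\begin{prop}\label{enumerative}
The integral $\int_J\prod e_k^*[W_k]$ is the number of members of the family which
contain the $m_1$ points, are tangent to the $m_2$ curves, and have a triple
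contact with each of the $m_3$ curves. A member is counted once for each choice of
its points of contact. All these members lie in any dense open subset of $T$ fixed
in advance.
\end{prop}

\begin{proof}
Each $W_k$ meets each orbit of $G$ properly. For the preimages this holds because
$I$ and $Z$ are sections over $S_1$. For the lifts it holds because they meet
$I\cup Z$ in finite sets. So $W=\prod W_k$, which has codimension $\dim J$, meets
every orbit of $G^n$ properly.

Choose smooth dense open sets $J^\circ\subset J$ and $W^\circ\subset W$ lying over
the dense orbit. Shrink them so that they involve only smooth points of the curves,
and only members in the given open subset of $T$. By Kleiman's theorem on each
orbit, $W$ misses the image of $J\setminus J^\circ$, whose dimension is less than
$\dim J$. By the same theorem on the dense orbit, $J^\circ$ misses
$W\setminus W^\circ$ and is transverse to $W^\circ$. Thus the integral counts the
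points of $J$ over $W$, each once, and each gives contacts of at least the required
orders at smooth points.

If one of the $m_3$ contacts had multiplicity greater than $3$, the two lifts would
be tangent there. Moving that point alone along the member would give a nonzero
tangent vector to $J^\circ$ mapping into the tangent space of $W$, contrary to
transversality. Conversely, every solution gives a point of $J$ over $W$. Indeed,
by flatness any tuple of points on a member is a limit of tuples on general
members, and the lift is continuous at smooth points.
\end{proof}

Now let $C$ be a reduced plane curve containing no line, and let $c$, $\check c$
and $\kappa$ be the degrees of $h$, $\hd$ and $i$ on $C_2$. These are the degree of
$C$, its class, and its number of cusps. (The last description is literal when $C$
has only nodes and ordinary cusps.)

\begin{thm}\label{contact}
For $d\ge2$, the number of rational plane curves of degree $d$ which contain $3d-3$
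general points and have a triple contact with $C$ is
\begin{equation}\label{final}
N_d(C)=c\,[\hd^2z]_d+\check c\,[h^2z]_d+\kappa\,[h^2\hd]_d
=c\,q_d+(3\check c+\kappa)\,p_d .
\end{equation}
All these curves are irreducible and nodal, and each has just one triple contact
with $C$.
\end{thm}

\begin{proof}
The bases $\hd^2z,\,h^2z,\,h^2\hd$ and $h,\,\hd,\,i$ are dual under the
intersection pairing, so $[C_2]=c\,\hd^2z+\check c\,h^2z+\kappa\,h^2\hd$. Apply
Proposition~\ref{enumerative} to the closure of the family of rational curves of
degree $d$, with $(m_1,m_2,m_3)=(3d-3,0,1)$ and with the irreducible nodal curves
as the open subset. Its join is birational to $J_{3d-2}$. Since the points are
general, we may translate all the data so that $C$ stays fixed. Thus the right side
of (\ref{final}) counts the curves in question, each once for every triple contact.

To exclude two contacts we use a standard tangent space estimate, as in \cite{CH}.
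Let $V\subset U$ be an irreducible family of curves having two triple contacts with
$C$. At a general point of $V$, its tangent vectors are sections of the normal
bundle $\calO_{\pl}(3d-2)$ of the map. Near either contact, choose analytic
coordinates in which $C$ is $y=0$. The curves of $V$ are then graphs
$y=(x-a)^3\phi(x)$, with $a$ and $\phi$ depending on the parameters. So each
tangent vector vanishes to order at least two at both contacts, and
$\dim V\le h^0(\calO_{\pl}(3d-6))=3d-5$. Hence no curve of $V$ contains $3d-3$
general points.
\end{proof}

For instance, Table~\ref{values} gives
\begin{align*}
N_2(C)&=3\check c+\kappa,\\
N_3(C)&=21c+30\check c+10\kappa,\\
N_4(C)&=1452c+1284\check c+428\kappa,
\end{align*}
as in \cite{CEK}. For $d=1$ the right side of (\ref{final}) is
$-3c+3\check c+\kappa=\int_{C_2}z$, which is Pl\"ucker's count of the flexes of
$C$.

\end{document}
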